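# Homogenization of electrorheological flows with measurable exponents above 2d/(d+2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize the steady and unsteady generalized Navier–Stokes equations with a rapidly oscillating, merely measurable growth exponent $\alpha\le p\le\beta$, in periodic and in stationary ergodic media. We assume $\alpha>2d/(d+2)$ and $1/\alpha-1/\beta<1/(d-1)$. In two dimensions this allows all $1<\alpha\le\beta<\infty$. The theorem contains the steady, constant-exponent theorem of Bulíček, Kalousek and Kaplický, answers the question they raised, and relaxes both exponent restrictions of Piatnitski and Zhikov. We also prove existence of weak solutions for every bounded measurable exponent $p(t,x)\ge\alpha>2d/(d+2)$.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, let $\mathcal O\subset\mathbb R^d$ be a bounded Lipschitz domain, and put $\mathcal O_T=(0,T)\times\mathcal O$. Let $\mathbb S$ be the space of symmetric $d\times d$ matrices, and let $Du$ denote the symmetric gradient. Fix $c_0\ge1$ and $1<\alpha\le\beta<\infty$. A *$p$-law* is a continuous, strictly monotone map $A:\mathbb S\to\mathbb S$ with
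$$A(\xi):\xi\ge c_0^{-1}|\xi|^p-c_0,\qquad |A(\xi)|^{p'}\le c_0(1+|\xi|^p).$$
Given $u_0\in L^2_\sigma(\mathcal O)$ and $F\in L^{\alpha'}(\mathcal O_T;\mathbb S)$, we consider
$$\partial_tu+\operatorname{div}(u\otimes u)-\operatorname{div}A(t,x,Du)+\nabla\pi=-\operatorname{div}F,\qquad \operatorname{div}u=0. \tag{1.1}$$

A *weak solution* is a field $u\in C_w([0,T];L^2_\sigma)\cap L^\alpha(0,T;W^{1,\alpha}_0)$ such that $u(0)=u_0$, both $A(\cdot,Du)$ and $A(\cdot,Du):Du$ are integrable, and (1.1) holds against smooth, compactly supported, solenoidal test fields. It satisfies the *energy inequality* if
$$\tfrac12\|u(t_2)\|_2^2+\int_{t_1}^{t_2}\!\!\int_{\mathcal O}(A(\cdot,Du)-F):Du\le\tfrac12\|u(t_1)\|_2^2 \tag{1.2}$$
for $t_1=0$ and for a.e. $t_1$, and for all $t_2\in[t_1,T]$.

Suppose $A(t,x,\cdot)$ is a $p(t,x)$-law. We call $u$ an *H-solution* if, in addition, $Du$ is an $L^{p(\cdot)}$-limit of symmetric gradients of smooth solenoidal fields with compact support in $x$. This is the function class used in [PZ]. It fixes the choice of energy space in the presence of the Lavrentiev phenomenon, and it is no restriction when $p$ is constant.

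The steady notions are obtained by omitting time. The steady energy inequality is $\int_{\mathcal O}(A(\cdot,Du)-F):Du\le0$.

**The medium.** Let $(\tau_y)_{y\in\mathbb R^d}$ be a jointly measurable, measure-preserving, ergodic action on a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $p:\Omega\to[\alpha,\beta]$ and $S:\Omega\times\mathbb S\to\mathbb S$ be measurable, with $S(\omega,\cdot)$ a $p(\omega)$-law. Periodic media correspond to $\Omega=\mathbb R^d/\mathbb Z^d$.

Let $\mathcal D$ consist of the measurable $\varphi:\Omega\to\mathbb R^d$ whose realizations $y\mapsto\varphi(\tau_y\omega)$ are smooth and solenoidal, with derivatives of each order $\geq 0$ bounded uniformly in $\omega$. Write $D\varphi(\omega)$ for the symmetric gradient at $y=0$. Let $\mathcal V$ be the closure of $\{D\varphi:\varphi\in\mathcal D\}$ in $L^{p(\cdot)}(\Omega;\mathbb S)$. By the Browder–Minty theorem, for each $\xi\in\mathbb S$ there is a unique $V_\xi\in\mathcal V$ with
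$$\mathbb E[S(\cdot,\xi+V_\xi):V]=0\quad\text{for all }V\in\mathcal V. \tag{1.3}$$
The homogenized law is $\hat S(\xi)=\mathbb E\,S(\cdot,\xi+V_\xi)$.

### 1.2 Previous results

Put
$$\alpha_0(d)=\max\Big\{\frac{d+\sqrt{3d^2+4d}}{d+2},\frac{3d}{d+2}\Big\},\qquad \alpha_0(2)\approx1.62,\quad\alpha_0(3)\approx1.85 .$$

- Zhikov [Z2] homogenized the unsteady periodic problem for $\alpha\ge\alpha_0$. Piatnitski and Zhikov [PZ] treated random media, in the setting $\alpha\ge\alpha_0$ and $1/\alpha-1/\beta<1/d$.
- Bulíček, Kalousek and Kaplický [BKK] reached $p>2d/(d+2)$ for the *steady* periodic problem with a *constant* exponent. They asked whether Zhikov's homogenization can be carried out when the lower bound of the exponent lies between $2d/(d+2)$ and $\alpha_0$.
- Existence for $p>2d/(d+2)$ is known for constant $p$ [FMS, DRW], and for steady flows with log-Hölder $p$ [DMS]. For unsteady flows with a merely measurable exponent $p(x)$, the best result we know requires $\alpha\ge\alpha_0$ [Z1]. Exponents measurable in $t$ and log-Hölder in $x$ are treated in [BGSW] for $\alpha\ge(3d+2)/(d+2)$.

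### 1.3 New results

Call $(\alpha,\beta)$ *admissible* if
$$\frac{2d}{d+2}<\alpha\le\beta<\infty,\qquad \frac1\alpha-\frac1\beta<\frac1{d-1}. \tag{1.4}$$

**Theorem A (homogenization).** *Let $(\alpha,\beta)$ be admissible. The following holds for almost every $\omega$, and for every $\omega$ in the periodic case. Let $\varepsilon_k\to0$ and $p_k(x)=p(\tau_{x/\varepsilon_k}\omega)$. Let $u_k$ be H-solutions of (1.1) with $A(x,\xi)=S(\tau_{x/\varepsilon_k}\omega,\xi)$ and*
$$\sup_k\Big(\|u_k\|_{L^\infty L^2}+\int|Du_k|^{p_k}\Big)<\infty. \tag{1.5}$$
*Then, along a subsequence,*
$$u_k\to u\text{ in }L^2,\qquad\nabla u_k\rightharpoonup\nabla u\text{ in }L^\alpha,\qquad S(\tau_{x/\varepsilon_k}\omega,Du_k)\rightharpoonup\hat S(Du)\text{ in }L^{\beta'},$$
*and $u$ is a weak solution of (1.1) with $A=\hat S$. If the $u_k$ satisfy the energy inequality, so does $u$.*

*The same holds for the steady problem. There the mean-zero pressures converge weakly in $L^r$ to the pressure of the limit problem, where $r=\min\{\beta',\frac{d\alpha}{2(d-\alpha)}\}$ if $\alpha<d$ and $r=\beta'$ otherwise.*

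**Theorem B (existence).** *Let $2d/(d+2)<\alpha\le\beta<\infty$, and let $p:\mathcal O_T\to[\alpha,\beta]$ be measurable. Let $A$ be a Carathéodory map such that $A(t,x,\cdot)$ is a $p(t,x)$-law. Then (1.1) has an H-solution satisfying the energy inequality. The same holds for the steady problem.*

The energy inequality implies (1.5), so Theorem B supplies sequences to which Theorem A applies. The steady periodic case $\alpha=\beta$ of Theorem A gives the main theorem of [BKK], without their continuity assumption on $S(\cdot,\xi)$.

The second condition in (1.4) is automatic when $\alpha\ge d-1$, hence always when $d=2$. For $d=3$ it is also automatic when $\beta\le3$. We do not know whether it is necessary in the remaining cases. The bound $2d/(d+2)$ is the threshold for compactness of the embedding $W^{1,\alpha}\subset L^2$.

### 1.4 Method

The proof rests on two div–curl statements. Proposition 3.1 tolerates errors that are small only in $L^1$, such as the convective term. It replaces duality of exponents by a two-point bound, which both $p$-laws and the anisotropic law $\hat S$ satisfy. Proposition 5.1 concerns exact solutions without convection, but allows arbitrarily oscillating exponents. We use the first far below and far above the scale $\varepsilon$, and the second in between.

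Several ideas are borrowed:

- Selecting good spheres to reach $1/(d-1)$ is as in Briane and Casado-Díaz [BC].
- Averaging on a scale much smaller than the cut-off scale goes back to Müller [M].
- Proposition 3.1 is a relative of the div–curl lemma of Conti, Dolzmann and Müller [CDM].
- Testing with a solution frozen in time is Zhikov's idea [Z1, PZ].

We also use the blow-up of Young measures of Kinderlehrer and Pedregal, Tartar's oscillating test functions, and Wolf's local pressure [W].

## 2. Preliminaries

A *cylinder* is a set $Q=I\times B$, with $I$ a bounded open interval and $B$ a ball. For $z=(t,x)$ put $Q_r(z)=(t-r^2,t+r^2)\times B_r(x)$, and $Q_r=Q_r(0)$. These are the balls of a doubling metric, so the usual differentiation theorems apply. We write $\langle f\rangle_E$ for the mean of $f$ over $E$, and $\langle f\rangle_r(z)=\langle f\rangle_{Q_r(z)}$.

*Rescaling at $(z_0,r)$* replaces a velocity $v$ by $r^{-1}v(t_0+r^2t,x_0+rx)$, and any other field $f$ by $f(t_0+r^2t,x_0+rx)$. It preserves the equation $\partial_tv=\operatorname{div}Z$. The sign $\simeq$ denotes equality against solenoidal test fields.

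We use three standard facts.

**(F1) Compactness.** Suppose $\partial_tv_k=\operatorname{div}Z_k$ in $Q$, $\int_Qv_k=0$, and $\nabla v_k$, $Z_k$ are bounded in $L^s(Q)$, $s>1$. Then $(v_k)$ is precompact in $L^s(Q)$ and in $C(\bar I;W^{-2,s}(B))$. It is bounded in $L^\alpha(Q)$ if $(\nabla v_k)$ is. Indeed, the equation bounds a weighted spatial mean of $v_k$ uniformly in time, and then the Poincaré, Aubin–Lions and Arzelà–Ascoli theorems apply.

**(F2) Local pressure** [G, W]. For $f\in W^{-1,q}(B)$, $1<q<\infty$, let $\mathcal Pf$ be the mean-zero pressure of the Dirichlet Stokes problem in $B$ with force $f$. The operator $\mathcal P:W^{-1,q}\to L^q$ is bounded. If $f\simeq0$, then $f=\nabla\mathcal Pf$. If $\operatorname{div}f=0$, then $\mathcal Pf$ is harmonic. Consequently, if $u,Z\in L^q(Q)$, $\operatorname{div}u=0$ and $\partial_tu\simeq\operatorname{div}Z$, then $v=u-\nabla\mathcal Pu$ satisfies
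$$\operatorname{div}v=0,\qquad\partial_tv=\operatorname{div}\big(Z-(\mathcal P\operatorname{div}Z)\,\mathrm{Id}\big).$$
Moreover $\|\nabla^2\mathcal Pu(t)\|_{L^\infty(B')}\le C\|u(t)\|_{L^q(B)}$ for $B'\Subset B$.

**(F3) Korn.** There is an operator $\mathcal K$ with antisymmetric values, bounded on every $L^q(\mathbb R^d)$ with $1<q<\infty$, such that $\nabla w=Dw+\mathcal KDw$ for compactly supported $w$. On a ball, $\|Dw\|_q$ controls $\|w\|_{W^{1,q}}$ modulo rigid motions.

**Lemma 2.1 (good spheres).** *Let $(\alpha,\beta)$ be admissible. There are $\gamma\in(0,1/\beta]$ and $C$ with the following properties.*

*(a) Let $1\le\rho<\rho+\ell\le2$, $w\in W^{1,\alpha}(B_2)$ and $\kappa\in L^{\beta'}(B_2)$. For all $r\in(\rho,\rho+\ell)$ outside a set of measure at most $\ell/3$,*
$$\int_{\partial B_r}|\kappa||w|\le C\ell^{-2}\|\kappa\|_{\beta'}\|w\|_{W^{1,\alpha}}^{1-\gamma}\|w\|_1^\gamma .$$

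*(b) Let $0\le W\in L^1(B_{19})$ and $1\le\rho\le18$. There is a Lipschitz function $\zeta$ with $1_{B_\rho}\le\zeta\le1_{B_{\rho+1}}$ such that*
$$\int W^{1/\beta'}|w||\nabla\zeta|\le C(1+\|W\|_1)^2\|w\|_1^\gamma$$
*for every $w\in W^{1,\alpha}(B_{19})$ with $|\nabla w|^\alpha\le W$ and $\|w\|_1\le1$.*

*Proof.* By (1.4), $W^{1,\alpha}(\partial B_r)$ embeds in $L^q(\partial B_r)$ for some $q>\beta$. Hence, for small $\gamma>0$ and $1\le r\le19$,
$$\|w\|_{L^\beta(\partial B_r)}\le C\|w\|_{W^{1,\alpha}(\partial B_r)}^{1-\gamma}\|w\|_{L^1(\partial B_r)}^\gamma .$$
Part (a) follows from Hölder's inequality on the sphere and Chebyshev's inequality in $r$.

For (b), the set $J=\{r\in(\rho,\rho+1):\int_{\partial B_r}W\le2\|W\|_1\}$ has measure at least $1/2$. Put $\zeta(x)=|J\cap(|x|,\infty)|/|J|$, so that $|\nabla\zeta(x)|\le2\cdot1_J(|x|)$ a.e. Let $m_r=\|w\|_{L^1(\partial B_r)}$. For $r\in J$, the displayed inequality and Poincaré's inequality on the sphere give
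$$\int_{\partial B_r}W^{1/\beta'}|w|\le C(1+\|W\|_1)^2(m_r^\gamma+m_r).$$
Integrate over $J$ and use Jensen's inequality. ∎

## 3. A parabolic div–curl lemma

**Proposition 3.1.** *Let $(\alpha,\beta)$ be admissible. Suppose $v_k,\nabla v_k,Z_k\in L^1(Q)$, $\partial_tv_k=\operatorname{div}Z_k$, and $\nabla v_k\rightharpoonup0$ in $L^1(Q)$. Let matrix fields $X_k,Y_k$ and functions $g_k\ge1$ satisfy:*

1. *$e_k:=|\nabla v_k-X_k|+|Z_k-Y_k|\to0$ in $L^1(Q)$;*
2. *$f_k:=|X_k|^\alpha+|Y_k|^{\beta'}$ is bounded in $L^1(Q)$;*
3. *$(g_k)$ is equi-integrable, and $|Y_k(z):X_k(z')|\le g_k(z)+g_k(z')$ for all $z,z'\in Q$.*

*Then $\int_KY_k:X_k\to0$ for every compact $K\subset Q$.*

*Proof.* Fix $\Lambda\ge1$. In Step 2 we choose $\mu\in(0,1]$ small and then $M>\sqrt d$ large, depending only on $\Lambda,d,\alpha,\beta$. Put $\eta=M^{-2d}/\Lambda$. In this proof $C$ depends only on $d,\alpha,\beta$, and $C_\Lambda$ may also depend on $\Lambda$. We omit the index $k$ until the end.

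**Step 1. Good set and averages.** Use the metric $\max\{|x-x'|,(|t-t'|/\mu)^{1/2}\}$, and denote its balls by $\mathcal Q_R(z)$. Choose $R_0$ so small that the $100R_0$-neighbourhood $K^+$ of $K$ satisfies $K^+\Subset Q$ and $|K^+\setminus K|\le1/\Lambda$. Extend $e$ and $f$ by zero, and define the compact set
$$\mathcal G=\{z\in K:\ \langle f\rangle_{\mathcal Q_R(z)}\le\Lambda\text{ and }\langle e\rangle_{\mathcal Q_R(z)}\le\eta\text{ for all }R>0\}.$$
The weak type maximal inequality, whose constant does not depend on $\mu$, gives
$$|K^+\setminus\mathcal G|\le C\big((1+\|f\|_1)/\Lambda+\|e\|_1/\eta\big). \tag{3.1}$$
Let $\delta(z)=\operatorname{dist}(z,\mathcal G)$. If $\mathcal G$ is empty, all cut-offs below are zero. Put $R_j=2^{-j}R_0$ and $\mathcal L_j=\{R_j<\delta<20R_j\}$. The sets $\mathcal L_j$ lie in $K^+\setminus\mathcal G$, and each point belongs to at most five of them.

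Let $\Pi_j=[0,\mu R_j^2]\times[0,R_j/M]^d$, and set
$$P_jh(z)=\langle h\rangle_{z+\Pi_j},\qquad F_j=P_jZ:P_j\nabla v .$$
We construct functions $0\le\phi_j\le1$, equal to $1$ on $\{\delta<10R_j\}$ and to $0$ on $\{\delta\ge12R_j\}$, such that
$$\Big|\int\phi_{j+1}F_{j+1}-\int\phi_jF_j\Big|\le C\int_{\mathcal L_j}g. \tag{3.2}$$

Fix $j$ and rescale so that $R_j=1$. For $a$ in the box $\Pi'=\{a:a+\Pi_{j+1}\subset\Pi_j\}$, put $v^a=P_{j+1}v(\cdot+a)$ and $Z^a=P_{j+1}Z(\cdot+a)$. The fields $v^a,\nabla v^a,Z^a$ are continuous, and $\partial_tv^a=\operatorname{div}Z^a$.

On $\{\delta\le50\}$ we have $P_jf\le CM^d\Lambda$ and $P_je\le CM^d\eta$. By the choice of $\eta$, it follows that $P_je\cdot(1+P_j|X|+P_j|Y|)\le C$ there. Average hypothesis 3 in both variables, and use $g\ge1$ and Jensen's inequality. For $a,b\in\Pi'$ this gives
$$|Z^a:\nabla v^b|\le CP_jg,\qquad|\nabla v^a|^\alpha+|Z^a|^{\beta'}\le C(1+P_jf)\qquad\text{on }\{\delta\le50\}. \tag{3.3}$$

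**Step 2. Estimates at one scale.** Fix $a=(a_0,a')$ and $b=(b_0,b')$ in $\Pi'$. Put $w=v^a-v^b$ and $\kappa=Z^a-Z^b$. Split $w=w'+w''$, where
$$w'=v^{(b_0,a')}-v^b,\qquad w''=v^a-v^{(b_0,a')}=\mu\operatorname{div}\Theta,\qquad\Theta=\frac1\mu\int_{b_0}^{a_0}Z^{(s,a')}\,ds .$$
Since $|a_0-b_0|\le\mu$, (3.3) gives $|\Theta:\nabla w''|\le CP_jg$.

Let $z_0=(t_0,x_0)$ satisfy $\delta(z_0)\le20$. Define the time-independent function
$$W(x)=C\Big(1+\frac1\mu\int_{|s-t_0|<21^2\mu}\langle f(s,\cdot)\rangle_{x+[0,1/M]^d}\,ds\Big).$$
Then $\|W\|_{L^1(B_{20}(x_0))}\le C\Lambda$. If the constant in the definition of $W$ is large enough, (3.3) yields
$$|\nabla w'|^\alpha,\ |\nabla w''|^\alpha,\ |Mw'|^\alpha,\ |\kappa|^{\beta'},\ |\Theta|^{\beta'}\le W\qquad\text{on }\mathcal Q_{20}(z_0).$$
For the bound on $Mw'$, integrate the gradient along the segment from $b'$ to $a'$.

Let $|t-t_0|<20^2\mu$. Then $\|w'(t)\|_{L^\alpha(B_{19}(x_0))}\le C_\Lambda/M$. Comparing $w''=\mu\operatorname{div}\Theta$ with its spatial mollification at scale $\sqrt\mu$ gives
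$$\|w''(t)\|_{L^1(B_{19}(x_0))}\le C\sqrt\mu\,\big\||\nabla w''(t)|+|\Theta(t)|\big\|_{L^1(B_{20}(x_0))}\le C_\Lambda\sqrt\mu .$$
Let $\zeta$ be the cut-off of Lemma 2.1(b), centred at $x_0$, with $\rho=1$ or $\rho=11$. It does not depend on $t$, $a$ or $b$. We choose $\mu$ small, and then $M$ large, so that for all these $t$
$$\int(|\kappa|+|\Theta|)(|w'|+|w''|)|\nabla\zeta|\,dx\le1,\qquad\int_{B_1(x_0)}|w'|^2dx\le\mu. \tag{3.4}$$
The first bound follows from Lemma 2.1(b). The second follows from the bounds on $w'$ and the compactness of $W^{1,\alpha}\subset L^2$.

With $\rho=1$ and $t=t_0$, integration by parts gives
$$\frac1\mu\int\zeta|w''|^2dx=-\int\Theta:\nabla(\zeta w'')\,dx\le C\int_{B_2(x_0)}P_jg(t_0,x)\,dx+1 .$$
Together with (3.4) and $g\geq1$, this shows
$$\frac1\mu\int_{B_1(x_0)}|w(t_0,x)|^2dx\le C\langle g\rangle_{\mathcal Q_3(z_0)}\qquad\text{whenever }\delta(z_0)\le20. \tag{3.5}$$

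**Step 3. Proof of (3.2).** Let $\{z_i=(t_i,x_i)\}$ be a maximal $1$-separated subset of $\mathcal G$. Let $\zeta_i$ be the cut-off of Step 2 for $z_0=z_i$ and $\rho=11$. Choose $0\le\psi_i(t)\le1$ with $|\psi_i'|\le1/\mu$, equal to $1$ for $|t-t_i|\le11^2\mu$ and to $0$ for $|t-t_i|\ge12^2\mu$. Put $\phi_j=\max_i\psi_i\zeta_i$. It has the stated support properties.

Since $\partial_tw=\operatorname{div}\kappa$, mollification gives
$$\int\phi_j\,\kappa:\nabla w=\frac12\int|w|^2\partial_t\phi_j-\int w\cdot\kappa\nabla\phi_j .$$
The derivatives of $\phi_j$ vanish outside $\{10\le\delta\le12\}$. Integrating (3.5) over $z_0\in\{9\le\delta\le13\}$ bounds the first term on the right by $C\int_{\mathcal L_j}g$.

In the second term, an index $i$ contributes only if $\overline{\mathcal Q_{12}(z_i)}$ contains a point $y_i$ with $10\le\delta(y_i)\le12$. By (3.4), each such index contributes at most $C\mu$. The balls $\mathcal Q_1(y_i)$ lie in $\mathcal L_j$, have bounded overlap, and have measure comparable to $\mu$. So the second term is at most $C|\mathcal L_j|$ in absolute value. Therefore
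$$\Big|\int\phi_j\,(Z^a-Z^b):\nabla(v^a-v^b)\Big|\le C\int_{\mathcal L_j}g. \tag{3.6}$$

The box $\Pi_j$ is tiled by $2^{d+2}$ translates $a+\Pi_{j+1}$. Averaging over these translations,
$$\operatorname{avg}_aF_{j+1}(\cdot+a)-F_j=\tfrac12\operatorname{avg}_{a,b}(Z^a-Z^b):\nabla(v^a-v^b).$$
By (3.6), inequality (3.2) thus holds with $\phi_{j+1}$ replaced by $\operatorname{avg}_a\phi_j(\cdot-a)$. These two functions differ only on $\{5\le\delta\le13\}$. There $|F_{j+1}|\le CP_jg$ by (3.3), and the integral of $P_jg$ over that set is at most $\int_{\mathcal L_j}g$. This proves (3.2).

**Step 4. Conclusion.** By (3.3), $|\phi_jF_j|\le C(M^d\Lambda)^2$. As $j\to\infty$, we have $\phi_j\to1_{\mathcal G}$ pointwise and $F_j\to Z:\nabla v$ in measure. Summing (3.2) gives
$$\Big|\int_{\mathcal G}Z:\nabla v-\int\phi_0F_0\Big|\le C\int_{K^+\setminus\mathcal G}g .$$
Almost everywhere on $\mathcal G$ we have $f\le\Lambda$ and $e\le1$, so $|Z:\nabla v-Y:X|\le C\Lambda e$. On $K\setminus\mathcal G$ we use $|Y:X|\le2g$.

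Now let $k\to\infty$. Weak convergence gives $P_0\nabla v_k\to0$ pointwise. Hence $\int\phi_0F_0\to0$ by (3.3) and dominated convergence, and
$$\limsup_k\Big|\int_KY_k:X_k\Big|\le C\limsup_k\int_{K^+\setminus\mathcal G_k}g_k .$$
By (3.1) and equi-integrability, the right side tends to $0$ as $\Lambda\to\infty$. ∎

## 4. Rigidity of Young measures and existence

Call a continuous, strictly monotone map $A:\mathbb S\to\mathbb S$ a *regular law* if, with $\Phi(\xi)=1+|A(\xi):\xi|$, there are an admissible pair $(a,b)$ and a constant $C$ such that
$$|\xi|^a+|A(\xi)|^{b'}\le C\Phi(\xi),\qquad|A(\xi):\xi'|\le C(\Phi(\xi)+\Phi(\xi')). \tag{4.1}$$
By Young's inequality, every $p$-law with $p>2d/(d+2)$ is regular, with $a=b=p$.

Call $(u_k,\sigma_k)$, with $\sigma_k$ symmetric, a *Stokes sequence* with exponent $s>1$ on a bounded open set $U\subset\mathbb R^{1+d}$ if
$$\operatorname{div}u_k=0,\qquad\partial_tu_k\simeq\operatorname{div}(\sigma_k+G_k),$$
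where $u_k\to u$ and $G_k\to G$ strongly in $L^s(U)$, and $Du_k\rightharpoonup Du$ and $\sigma_k\rightharpoonup\sigma$ weakly in $L^s(U)$.

**Proposition 4.1.** *Let $(u_k,\sigma_k)$ be a Stokes sequence, and let $(Du_k,\sigma_k)$ generate the Young measure $(\nu_z)$. Suppose that, for a.e. $z$, $\nu_z$ is concentrated on the graph of a regular law $A_z$ and $\int|\Sigma:E|\,d\nu_z(E,\Sigma)<\infty$. Then $\nu_z$ is a Dirac mass for a.e. $z$. Hence $(Du_k,\sigma_k)\to(Du,\sigma)$ in $L^1(U)$, and $\sigma(z)=A_z(Du(z))$ a.e.*

The exponents and constants in (4.1) may depend on $z$ in any way.

*Proof.* **Blow-up.** Pass to a subsequence along which $|Du_k|^s+|\sigma_k|^s$ converges weakly as measures. Almost every $z_0$ has the following properties:

- this limit measure has finite upper density at $z_0$;
- $z_0$ is an $L^s$-Lebesgue point of $(Du,\sigma)$, and the value $(\bar E,\bar\Sigma)$ there is the barycentre of $\nu=\nu_{z_0}$;
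- $z_0$ is a Lebesgue point of $z\mapsto\int h\,d\nu_z$ for all $h$ in a countable dense subset of $C_0(\mathbb S^2)$;
- the hypotheses hold for $\nu$ and $A=A_{z_0}$.

Rescale $u_k-u$, $\sigma_k-\sigma$ and $G_k-G$ at $(z_0,r_n)$ with $r_n\to0$, and take $k=k_n$ sufficiently large. We obtain solenoidal fields $\tilde u_n$ on $Q_2$ with $\partial_t\tilde u_n\simeq\operatorname{div}(\tilde\sigma_n+\tilde G_n)$ and $\tilde u_n,\tilde G_n\to0$ in $L^s$. The sequence $(\bar E+D\tilde u_n,\bar\Sigma+\tilde\sigma_n)$ is bounded in $L^s$ and generates the homogeneous Young measure $\nu$. In particular $D\tilde u_n\rightharpoonup0$.

**Truncation.** Put $\Phi_n=\Phi(\bar E+D\tilde u_n)$. Choose $N_n\to\infty$ so slowly that $\langle\min(\Phi_n,N_n)\rangle_{Q_2}\to\int\Phi(E)\,d\nu<\infty$. For each fixed $N$, the mean of $(\min(\Phi_n,N_n)-N)_+$ then tends to $\int(\Phi-N)_+d\nu$. So $\min(\Phi_n,N_n)$ is equi-integrable. Define
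$$E_n=1_{\{\Phi_n\le N_n\}}D\tilde u_n,\qquad\Sigma_n=A(\bar E+E_n)-\bar\Sigma .$$
Then $\Phi(\bar E+E_n)$ is equi-integrable, $E_n$ is bounded in $L^a$, and $\Sigma_n$ is bounded in $L^{b'}$.

The differences $D\tilde u_n-E_n$ and $\tilde\sigma_n-\Sigma_n$ tend to zero in measure, because $N_n\to\infty$ and $\nu$ is concentrated on the graph of $A$. Hence they tend to zero in $L^r$ for $1<r<\min\{s,a,b'\}$.

**Div–curl.** Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. With $\mathcal P$ taken on $B_2$, set
$$v_n=\tilde u_n-\nabla\mathcal P\tilde u_n,\qquad Z_n=\tilde\sigma_n+\tilde G_n-\mathcal P\operatorname{div}(\tilde\sigma_n+\tilde G_n)\,\mathrm{Id},$$
$$X_n=E_n+\mathcal K(\chi E_n),\qquad Y_n=\Sigma_n-(\mathcal P\operatorname{div}\Sigma_n)\,\mathrm{Id}.$$
By (F2), and by (F3) applied to $\chi\tilde u_n$, we have $\partial_tv_n=\operatorname{div}Z_n$ and $\nabla v_n\rightharpoonup0$ on $Q_1$. For the same reason, hypotheses 1 and 2 of Proposition 3.1 hold there with exponents $(a,b)$.

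Since $E_n$ is trace-free and $\Sigma_n$ is symmetric,
$$Y_n(z):X_n(z')=\Sigma_n(z):E_n(z').$$
So (4.1) gives hypothesis 3 with $g_n=C\Phi(\bar E+E_n)$. Therefore $\int_K\Sigma_n:E_n\to0$ for every compact $K\subset Q_1$. These products are equi-integrable, so
$$0=\int(\Sigma-\bar\Sigma):(E-\bar E)\,d\nu=\frac12\iint(A(E)-A(E')):(E-E')\,d\nu\,d\nu .$$
By strict monotonicity, $\nu$ is a Dirac mass. ∎

By the standard properties of Young measures, the hypotheses on $\nu_z$ hold if $A(z,\xi)$ is Carathéodory, each $A(z,\cdot)$ is regular, and
$$\sigma_k=A(\cdot,E_k),\qquad E_k-Du_k\to0\text{ in measure},\qquad\sup_k\int_U|\sigma_k:E_k|<\infty. \tag{4.2}$$

From now on fix $s$ with $1<s<\min\{\alpha,\beta',\alpha(d+2)/(2d)\}$. This is possible because $\alpha>2d/(d+2)$.

**Proof of Theorem B.** Let $q=\beta+3$ and $A_k=A+k^{-1}|\xi|^{q-2}\xi$. This map is monotone, has $q$-growth and is $q$-coercive, and $q>(3d+2)/(d+2)$. The classical theory of Ladyzhenskaya and Lions [L] gives solutions $u_k\in L^q(0,T;W_0^{1,q})$ satisfying the energy equality. They lie in the closure that defines H-solutions, because $q\ge\beta$.

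The energy equality bounds $\|u_k\|_{L^\infty L^2}$, $\int|Du_k|^p$ and $k^{-1}\int|Du_k|^q$. By Korn's inequality and interpolation, $u_k$ is bounded in $L^\alpha W_0^{1,\alpha}\cap L^{\alpha(d+2)/d}$. By the equation and the Aubin–Lions lemma, a subsequence converges in $C_w([0,T];L^2_\sigma)$ and strongly in $L^{2s}(\mathcal O_T)$. Hence
$$G_k=k^{-1}|Du_k|^{q-2}Du_k-u_k\otimes u_k-F\ \longrightarrow\ -u\otimes u-F\quad\text{in }L^{\min\{s,q'\}}.$$
Thus a subsequence of $(u_k,A(\cdot,Du_k))$ is a Stokes sequence satisfying (4.2).

Proposition 4.1 gives $Du_k\to Du$ and $A(\cdot,Du_k)\to A(\cdot,Du)$ in $L^1$, so $u$ is a weak solution. It is an H-solution because closed subspaces of $L^{p(\cdot)}$ are weakly closed. Fatou's lemma gives (1.2) for $t_1=0$, and for every $t_1$ at which $u_k(t_1)\to u(t_1)$ in $L^2$. Along a subsequence this is almost every $t_1$.

The steady case is the same, using the compact embedding $W_0^{1,\alpha}\subset L^{2s}$ and regarding steady fields as time-independent fields. ∎

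## 5. Exact solutions with oscillating exponents

For a measurable exponent $p=p(x)$, let $\mathcal H_p(Q)$ be the closure in $L^{p(\cdot)}(Q)$ of $\{D\varphi:\varphi\in C^\infty(\bar Q),\ \operatorname{div}\varphi=0\}$. Define $\mathcal H_p(B)$ in the same way. Membership is preserved by restriction and rescaling. If $E\in\mathcal H_p(Q)$, then $E(t)\in\mathcal H_p(B)$ for a.e. $t$.

**Proposition 5.1.** *Let $(\alpha,\beta)$ be admissible, $Q=I\times B$, and let $p_k:B\to[\alpha,\beta]$ be measurable. Suppose that $\Sigma_k$ is symmetric, that*
$$\operatorname{div}v_k=0,\qquad Dv_k\in\mathcal H_{p_k}(Q),\qquad\partial_tv_k=\operatorname{div}(\Sigma_k-\pi_k\mathrm{Id}),$$
*and that $g_k=|\nabla v_k|^\alpha+|\pi_k|^{\beta'}+|Dv_k|^{p_k}+|\Sigma_k|^{p_k'}$ is bounded in $L^1(Q)$. Let $\xi\in\mathbb S$ and $c\ge0$. Assume $E_k:=Dv_k-\xi\rightharpoonup E$, $\Sigma_k\rightharpoonup\Sigma$, and $\Sigma_k:E_k+c\ge0$. Then*
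$$\Sigma:E+c\ge0\ \text{ a.e.},\qquad\int_Q(\Sigma:E+c)\le\liminf_k\int_Q(\Sigma_k:E_k+c).$$

*Proof.* **Step 1. Blow-up.** Pass to a subsequence realizing the lower limit. We may assume that $\nabla v_k\rightharpoonup V$, that $\pi_k\rightharpoonup\pi$, and that $g_k$ and $\Sigma_k:E_k+c$ converge weakly as measures. Call the last limit $m$.

Let $z_0$ be a Lebesgue point of $V,\Sigma,\pi$ and of the densities of both limit measures, at which their singular parts have density zero. Put $E_0=E(z_0)$, $\Sigma_0=\Sigma(z_0)$ and $m_0=\frac{dm}{dz}(z_0)$. It suffices to prove
$$0\le\Sigma_0:E_0+c\le m_0. \tag{5.1}$$

Rescale at $(z_0,r)$ with $r\to0$, subtract the solenoidal field $V(z_0)x$ and the mean, and take a diagonal sequence. Keeping the notation, we obtain a sequence on $Q_2=(-4,4)\times B_2$ that satisfies the same hypotheses, with $E_k=Dv_k+E_0$ and
$$\nabla v_k\rightharpoonup0,\quad\Sigma_k\rightharpoonup\Sigma_0,\quad\pi_k\rightharpoonup\pi(z_0),\quad(\Sigma_k:E_k+c)\,dz\overset{*}{\rightharpoonup}m_0\,dz .$$
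By (F1) and the equation, $v_k\to0$ in $C([-4,4];W^{-2,s}(B_2))$.

Let $a(t)=(1-|t-1|)_+$ and $\delta\in(0,1)$. We will find a subsequence, a radius $\rho\in[1,2)$ and sets of times $O_k$ with $|O_k|\le\delta$ such that
$$\limsup_k\Big|\int_{(0,2)\setminus O_k}a(t)\int_{B_\rho}\Sigma_k:Dv_k\Big|\le C\delta^{1/\beta}, \tag{5.2}$$
with $C$ independent of $\delta$. Granting this,
$$\int_{(0,2)\setminus O_k}a(t)\int_{B_\rho}(\Sigma_k:E_k+c)=|B_\rho|(\Sigma_0:E_0+c)+O(\delta^{1/\beta})+o(1).$$
The left side lies between $0$ and $m_0|B_\rho|+o(1)$. Letting $\delta\to0$ gives (5.1).

It remains to prove (5.2). We mostly omit the index $k$.

**Step 2. Removing bad times.** For solenoidal $w$ with $Dw\in\mathcal H_p(B_2)$, put
$$\mathcal N(w)=\|w\|_{W^{1,\alpha}(B_2)}^\alpha+\int_{B_2}|Dw|^p,$$
and put $\mathcal N(w)=\infty$ otherwise. This functional is convex and lower semicontinuous under distributional convergence. Also $\int\mathcal N(v(t))\,dt\le C_1$.

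Hence there is $\lambda\in[1,e^{C_1/\delta}]$ such that the open set $O=\{t:\mathcal N(v(t))>\lambda\}$ satisfies $\lambda|O|\le\delta$. Otherwise, integration in $\lambda$ would contradict the bound $C_1$.

Each component of $O$ that meets $[0,2]$ has its endpoints in $(-1,3)$. On each such component, replace $v$ by the linear interpolation of its endpoint values, and replace $\Sigma,\pi$ by their time averages. The resulting fields $\tilde v,\tilde\Sigma,\tilde\pi$ satisfy the same equation for $0\le t\le2$, and $\mathcal N(\tilde v(t))\le\lambda$ for all these $t$. Since $W^{1,\alpha}\subset L^2$ is compact and $v_k\to0$ uniformly in $W^{-2,s}$,
$$\sup_{0\le t\le2}\|\tilde v_k(t)\|_{L^2(B_2)}\to0. \tag{5.3}$$

Put $\tilde g=|\tilde\Sigma|^{p'}+|D\tilde v|^p+|\tilde\pi|^{\beta'}$. Jensen's inequality and $\lambda|O|\le\delta$ give $\int_0^2\int_{B_2}\tilde g\le C$. Young's inequality $|\tilde\Sigma||D\tilde v|\le\epsilon|\tilde\Sigma|^{p'}+\epsilon^{1-\beta}|D\tilde v|^p$, with $\epsilon=\delta^{1/\beta}$, gives
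$$\int_{O\cap(0,2)}\int_{B_2}|\tilde\Sigma||D\tilde v|\le C\delta^{1/\beta}. \tag{5.4}$$

Let $n=\lceil1/\delta\rceil$. Choose $\rho\in\{1,1+\frac1n,\dots,2-\frac1n\}$ with
$$\int_0^2\int_{B_{\rho+1/n}\setminus B_\rho}\tilde g\le C\delta. \tag{5.5}$$
Along a subsequence, $\rho$ does not depend on $k$. For $j\ge0$ put $\rho_j=\rho+\frac1{n(j+1)}$ and $\mathcal S_j=B_{\rho_j}\setminus B_{\rho_{j+1}}$.

**Step 3. Green's formula.** Let $\mathcal N(w)<\infty$. Let $\kappa=\Gamma-q\,\mathrm{Id}$, where $\Gamma\in L^{p'(\cdot)}(B_2;\mathbb S)$, $q\in L^{\beta'}(B_2)$ and $\operatorname{div}\kappa\in L^2(B_2)$. Then for a.e. $r\in(1,2)$,
$$\int_{B_r}(\Gamma:Dw+w\cdot\operatorname{div}\kappa)=\int_{\partial B_r}w\cdot\kappa\,\frac xr. \tag{5.6}$$
For smooth solenoidal $w$, this follows by testing with radial cut-offs. In general, (F3) gives smooth solenoidal $w_i$ with $Dw_i\to Dw$ in $L^{p(\cdot)}$ and $w_i\to w$ in $W^{1,\alpha}\subset L^2$. A subsequence converges in $W^{1,\alpha}(\partial B_r)\subset L^\beta(\partial B_r)$ for a.e. $r$, so we can pass to the limit.

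**Step 4. Dyadic refinement in time.** Let $h_j=2^{-j}$. For $0\le t\le2-h_j$ put
$$F_j(t)=\Big(\frac1{h_j}\int_t^{t+h_j}\tilde\Sigma\Big):\frac{D\tilde v(t)+D\tilde v(t+h_j)}2 .$$
Put $a_0=1_{[0,1]}$ and $a_{j+1}=\frac12(a_j+a_j(\cdot-h_{j+1}))$. Then $0\le a_j\le1_{[0,2-h_j]}$ and $a_j\to a$ a.e. Define
$$J_j=\int a_j(t)\int_{B_{\rho_j}}F_j(t)\,dx\,dt .$$
Since $p$ does not depend on time, translations in time are continuous in $L^{p(\cdot)}$ and $L^{p'(\cdot)}$. Hence, for fixed $k$,
$$J_j\to\int_0^2a(t)\int_{B_\rho}\tilde\Sigma:D\tilde v\qquad(j\to\infty). \tag{5.7}$$
By the inequalities of Young and Jensen, for every measurable $\mathcal S\subset B_2$,
$$\int_0^{2-h_j}\int_{\mathcal S}|F_j|\le2\int_0^2\int_{\mathcal S}\tilde g. \tag{5.8}$$

Fix $j$ and $t$, and write $h=h_{j+1}$. Let $\Gamma_-,\Gamma_+$ be the averages of $\tilde\Sigma$ over $[t,t+h]$ and $[t+h,t+2h]$. Let $\kappa_\pm$ be the corresponding averages of $\tilde\Sigma-\tilde\pi\,\mathrm{Id}$, and let $w_\pm$ be the corresponding increments of $\tilde v$. Then $w_\pm=h\operatorname{div}\kappa_\pm$. Direct expansion gives
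$$\tfrac12\big(F_{j+1}(t)+F_{j+1}(t+h)\big)-F_j(t)=\tfrac14(\Gamma_+:Dw_--\Gamma_-:Dw_+).$$

Integrate this identity over $B_r$ and apply (5.6) twice. The two volume terms $h^{-1}\int_{B_r} w_-\cdot w_+$ cancel, so only boundary terms remain. For each $t$, choose $r\in(\rho_{j+1},\rho_j)$ for which (5.6) and Lemma 2.1(a) apply to both pairs $(\kappa_\pm,w_\mp)$. Replacing $\rho_j$ and $\rho_{j+1}$ by $r$ costs integrals over $\mathcal S_j$, which (5.8) controls. We obtain
$$|J_{j+1}-J_j|\le C\int_0^2\int_{\mathcal S_j}\tilde g+\epsilon_{j,k},\qquad \epsilon_{j,k}=C_\delta(j+1)^4\sum_\pm\int\|\kappa_\pm\|_{\beta'}\|w_\mp\|_1^\gamma\,dt .$$
By Hölder's inequality and $\gamma\beta\le1$,
$$\epsilon_{j,k}\le C_\delta(j+1)^4\sum_\pm\Big(\int\|w_\pm\|_1\,dt\Big)^\gamma .$$
For fixed $j$, this tends to zero as $k\to\infty$, by (5.3).

Next, mollify $w_\pm=h\operatorname{div}\kappa_\pm$ at scale $\sqrt h$, and use the trace inequality in the boundary strip of that width. This gives
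$$\|w_\pm\|_1\le C\sqrt h\,(\|w_\pm\|_{W^{1,1}}+\|\kappa_\pm\|_1).$$
Hence $\epsilon_{j,k}\le C_\delta(j+1)^42^{-j\gamma/2}$, and so $\sum_j\epsilon_{j,k}\to0$ as $k\to\infty$.

Finally, to estimate $J_0$, apply (5.6) with $w=\frac12(\tilde v(t)+\tilde v(t+1))$ and with $\kappa$ the average of $\tilde\Sigma-\tilde\pi\,\mathrm{Id}$ over $[t,t+1]$. Use a radius in $(\rho_1,\rho_0)$ given by Lemma 2.1(a). By (5.3) and (5.8),
$$|J_0|\le C\int_0^2\int_{\mathcal S_0}\tilde g+o(1).$$
Summing over $j$, and using (5.4), (5.5) and (5.7), proves (5.2). ∎

## 6. Homogenization

In this section $(\alpha,\beta)$ is admissible. We use the ergodic theorem in the following form [JKO, Chapter 7]: if $f\in L^1(\Omega)$, then for a.e. $\omega$ the functions $x\mapsto f(\tau_{Kx}\omega)$ converge weakly in $L^1_{\rm loc}$ to $\mathbb Ef$ as $K\to\infty$.

### 6.1 Correctors

Put $E_\xi=\xi+V_\xi$ and $\Sigma_\xi=S(\cdot,E_\xi)$.

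**Lemma 6.1.** *The law $\hat S$ is regular with exponents $(\alpha,\beta)$, and $\hat S(\xi):\xi+c_0\ge0$.*

*For a.e. $\omega$ the following holds for every $\xi\in\mathbb S$ with rational entries. Put $p^K(x)=p(\tau_{Kx}\omega)$. On $B_1$ there are solenoidal fields $w^K$ and functions $q^K$ with*
$$Dw^K=V_\xi(\tau_{Kx}\omega)\in\mathcal H_{p^K}(B_1),\qquad\operatorname{div}\big(\Sigma_\xi(\tau_{Kx}\omega)-q^K\mathrm{Id}\big)=0 .$$
*As $K\to\infty$, we have $Dw^K\rightharpoonup0$ and $\Sigma_\xi(\tau_{Kx}\omega)\rightharpoonup\hat S(\xi)$, and the integrals of $|\nabla w^K|^\alpha$, $|q^K|^{\beta'}$, $|Dw^K|^{p^K}$ and $|\Sigma_\xi(\tau_{Kx}\omega)|^{(p^K)'}$ remain bounded.*

*Proof.* Elements of $\mathcal V$ have mean zero, and (1.3) gives
$$\hat S(\xi):\xi'=\mathbb E[\Sigma_\xi:E_{\xi'}].$$
Hence $\hat S(\xi):\xi+c_0\ge c_0^{-1}\mathbb E|E_\xi|^p$. The inequalities of Jensen and Young now give (4.1). Moreover,
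$$(\hat S(\xi)-\hat S(\xi')):(\xi-\xi')=\mathbb E[(\Sigma_\xi-\Sigma_{\xi'}):(E_\xi-E_{\xi'})],$$
which gives strict monotonicity.

By (4.1), $\hat S$ is locally bounded. So if $\xi'\to\xi$, the nonnegative integrand on the right tends to zero a.s. along a subsequence. Strict monotonicity and continuity of $S(\omega,\cdot)$ then give $E_{\xi'}\to E_\xi$ and $\Sigma_{\xi'}\to\Sigma_\xi$ a.s. Since $\Sigma_{\xi'}$ is bounded in $L^{\beta'}$, $\hat S$ is continuous.

Choose $\varphi_i\in\mathcal D$ with $\sum_i\mathbb E|V_\xi-D\varphi_i|^p<\infty$. By Fubini's theorem, almost every realization of $V_\xi$ belongs to the space $\mathcal H$ on every ball. Then (F3) provides $w^K$.

Let $h\in L^\infty(\Omega)$ and let $\psi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ be solenoidal. The field $\varphi(\omega)=\int h(\tau_{-y}\omega)\psi(y)\,dy$ belongs to $\mathcal D$. Testing (1.3) with $D\varphi$ gives
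$$\mathbb E\Big[h(\omega)\int\Sigma_\xi(\tau_y\omega):D\psi(y)\,dy\Big]=0 .$$
Using a countable dense family of $\psi$, we get $\operatorname{div}\Sigma_\xi(\tau_y\omega)\simeq0$ almost surely. Then (F2) provides $q^K$. The bounds and limits follow from the ergodic theorem. ∎

### 6.2 An estimate on one cylinder

For an integer $N\ge2$ define
$$\Psi_N(E,\Sigma)=\inf_{\xi\in\mathbb S}\big\{\hat S(\xi):\xi+c_0+N|E-\xi|+N|\Sigma-\hat S(\xi)|\big\}.$$
These functions are nonnegative and $N$-Lipschitz in each argument. As $N\to\infty$ they increase to $\Sigma:E+c_0$ on the graph of $\hat S$, and to $+\infty$ off the graph.

Fix $N$ and put $\Lambda=N^{2s'}$. For $\eta\ge0$, let $\mathcal B(\eta)$ be the set of triples
$$(E,\Sigma,e)\in L^\alpha(Q_1;\mathbb S)\times L^{\beta'}(Q_1;\mathbb S)\times[0,\Lambda]$$
such that $\Sigma:E+c_0\ge0$, $\langle\Sigma:E+c_0\rangle_{Q_1}\le e$, and there are $v,\pi,G$ with
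$$\operatorname{div}v=0,\qquad\partial_tv=\operatorname{div}(\Sigma-\pi\,\mathrm{Id}+G),$$
$$\langle|\nabla v|^\alpha+|\pi|^{\beta'}\rangle_{Q_1}\le\Lambda,\qquad\|Dv-E\|_s+\|G\|_s\le\eta .$$
We may always take $v$ of mean zero. Define
$$\hat{\mathcal A}=\{(E,\Sigma,e)\in\mathcal B(0):\Sigma=\hat S(E)\},$$
$$\mathcal A(\omega,K,\eta)=\{(E,\Sigma,e)\in\mathcal B(\eta):\Sigma=S(\tau_{Kx}\omega,E),\ E\in\mathcal H_{p^K}(Q_1)\}.$$
All these sets lie in one bounded subset of $L^\alpha\times L^{\beta'}\times\mathbb R$.

**Lemma 6.2.** *There are $\theta\in(0,1/N]$, $K\in\mathbb N$, $\eta>0$ and $\Omega_N\in\mathcal F$ with $\mathbb P(\Omega_N)\ge1-1/\Lambda$, such that for $\omega\in\Omega_N$ every triple in $\mathcal A(\omega,K,\eta)$ satisfies*
$$\frac1{|Q_1|}\int_{Q_{1-\theta}}\Psi_N(\langle E\rangle_\theta,\langle\Sigma\rangle_\theta)<e+\frac1N. \tag{6.1}$$

*Proof.* **Choice of $\theta$.** By (F1), every sequence in $\hat{\mathcal A}$ has a subsequence for which $(v,\Sigma)$ is a Stokes sequence. By Lemma 6.1 and Proposition 4.1, the pairs $(E,\Sigma)$ occurring in $\hat{\mathcal A}$ therefore form a precompact subset of $L^1(Q_1)$. So, as $\theta\to0$,
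$$\|\langle(E,\Sigma)\rangle_\theta-(E,\Sigma)\|_{L^1(Q_{1-\theta})}\to0\quad\text{uniformly on }\hat{\mathcal A}.$$
On $\hat{\mathcal A}$ we have $\langle\Psi_N(E,\Sigma)\rangle_{Q_1}\le e$. Hence we can fix $\theta\le1/N$ such that (6.1) holds on $\hat{\mathcal A}$.

For this fixed $\theta$, both sides of (6.1) are sequentially weakly continuous. Thus a weak limit of triples violating (6.1) also violates it.

**For a.e. $\omega$, (6.1) holds on $\mathcal A(\omega,K,0)$ for all large $K$.** Let $\omega$ be as in Lemma 6.1. It suffices to show that if $K_n\to\infty$ and $(E_n,\Sigma_n,e_n)\in\mathcal A(\omega,K_n,0)$ converges weakly to $(E,\Sigma,e)$, then the limit belongs to $\hat{\mathcal A}$.

For rational $\xi$, apply Proposition 5.1 with $c=0$ to
$$v_n-w^{K_n},\qquad\Sigma_n-\Sigma_\xi(\tau_{K_nx}\omega),\qquad\pi_n-q^{K_n}.$$
Its sign hypothesis is the monotonicity of $S$. We get $(\Sigma-\hat S(\xi)):(E-\xi)\ge0$ a.e. By continuity of $\hat S$ and Minty's argument, $\Sigma=\hat S(E)$.

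Applying Proposition 5.1 to $(v_n,\Sigma_n,\pi_n)$, with $\xi=0$ and $c=c_0$, gives $\langle\Sigma:E+c_0\rangle_{Q_1}\le e$. The other conditions pass to weak limits.

**For such $\omega$ and $K$, (6.1) holds on $\mathcal A(\omega,K,\eta)$ for small $\eta$.** Let $\eta_n\to0$, and let $(E_n,\Sigma_n,e_n)\in\mathcal A(\omega,K,\eta_n)$ converge weakly. By (F1), a subsequence of $(v_n,\Sigma_n)$ is a Stokes sequence. It satisfies (4.2) with the fixed law $S(\tau_{Kx}\omega,\cdot)$.

Proposition 4.1 gives strong $L^1$ convergence and identifies the limit stress. By Fatou's lemma and the weak closedness of $\mathcal H_{p^K}(Q_1)$, the limit lies in $\mathcal A(\omega,K,0)$. This proves the claim.

**Choice of $K$, $\eta$ and $\Omega_N$.** Let $\Omega(K,\eta)$ be the set of $\omega$ for which (6.1) holds on all of $\mathcal A(\omega,K,\eta)$. Its complement is the projection onto $\Omega$ of the set of $(\omega;E,\Sigma,e,v,\pi,G)$ that satisfy the defining conditions and violate (6.1). Here $(E,\Sigma,e,v,\pi,G)$ ranges over a separable Banach space.

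That set is product measurable. Indeed, the conditions not involving $\omega$ are Borel. The remaining two can be written as
$$\int_{Q_1}\min\{1,|\Sigma-S(\tau_{Kx}\omega,E)|\}=0,\qquad\inf_i\int_{Q_1}|E-D\varphi_i|^{p(\tau_{Kx}\omega)}=0,$$
where $\{\varphi_i\}$ is a countable $C^1$-dense family of smooth solenoidal fields. Each of these integrals is a monotone limit of Carathéodory functionals.

By the measurable projection theorem [CV, Theorem III.23], $\Omega(K,\eta)$ is measurable for the completion of $\mathcal F$. The two claims above give
$$\lim_{K\to\infty}\lim_{\eta\to0}\mathbb P(\Omega(K,\eta))=1 .$$
Choose $K$ and $\eta$ accordingly, and let $\Omega_N\in\mathcal F$ be a subset of $\Omega(K,\eta)$ with the same measure. ∎

### 6.3 The local homogenization theorem

**Proposition 6.3.** *The following holds for a.e. $\omega$, and for every $\omega$ in the periodic case. Let $\varepsilon_k\to0$ and $p_k(x)=p(\tau_{x/\varepsilon_k}\omega)$. Let $(u_k,\sigma_k)$ be a Stokes sequence with exponent $s$ on $U$, with $\sigma_k=S(\tau_{x/\varepsilon_k}\omega,Du_k)$. Assume*
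$$\sup_k\int_U(|u_k|^\alpha+|\nabla u_k|^\alpha+|Du_k|^{p_k})<\infty,$$
*and $Du_k\in\mathcal H_{p_k}(Q)$ for every cylinder $Q\Subset U$. Then*
$$\sigma=\hat S(Du),\qquad\int_U\hat S(Du):Du\le\liminf_k\int_U\sigma_k:Du_k .$$

*Proof.* Take $\omega$ for which the ergodic theorem holds for all the functions $1_{\Omega_N}$. Fix cylinders $Q''\Subset Q'\Subset Q\Subset U$. Pass to a subsequence along which $\int_Q(\sigma_k:Du_k+c_0)$ converges to its lower limit $\mathcal E$. Constants $C$ below do not depend on $k$ or $N$.

Apply (F2) on $Q$, and put
$$v_k=u_k-\nabla\mathcal Pu_k,\quad H_k=\nabla^2\mathcal Pu_k,\quad\pi_k=\mathcal P\operatorname{div}\sigma_k,\quad\tilde G_k=G_k-(\mathcal P\operatorname{div}G_k)\mathrm{Id}.$$
Then
$$\partial_tv_k=\operatorname{div}(\sigma_k-\pi_k\mathrm{Id}+\tilde G_k),\qquad Du_k=Dv_k+H_k .$$
Locally in $Q$, $\nabla v_k$ is bounded in $L^\alpha$, $\pi_k$ is bounded in $L^{\beta'}$, and $H_k$ and $\tilde G_k$ converge strongly in $L^s$. The matrices $H_k$ are symmetric and trace-free.

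Fix $N$, take $\theta,K,\eta$ from Lemma 6.2, and put $\ell=K\varepsilon_k$. For $z_0\in Q'$, rescale at $(z_0,\ell)$. Add $\langle H_k\rangle_\ell(z_0)\,x$ to the rescaled $v_k$, and subtract $\langle\tilde G_k\rangle_\ell(z_0)$ from the rescaled $\tilde G_k$. Put $e=\langle\sigma_k:Du_k+c_0\rangle_\ell(z_0)$.

Call $z_0$ *good* if

- $\tau_{x_0/\varepsilon_k}\omega\in\Omega_N$;
- $e\le\Lambda$ and $\langle|\nabla v_k|^\alpha+|\pi_k|^{\beta'}\rangle_\ell(z_0)\le\Lambda$;
- the $L^s(Q_1)$-distances of the rescaled $H_k$ and $\tilde G_k$ from their means have sum at most $\eta$.

At a good point, the rescaled $(Du_k,\sigma_k)$ and $e$ form a triple in $\mathcal A(\tau_{x_0/\varepsilon_k}\omega,K,\eta)$, so (6.1) holds.

The other points of $Q'$ have measure at most $C/\Lambda+o(1)$ as $k\to\infty$. For the three conditions, this follows respectively from the ergodic theorem, Chebyshev's inequality, and the uniform continuity of translations on compact subsets of $L^s$.

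At every point $z_0$, the left side of (6.1) is at most $CN\langle1+|Du_k|+|\sigma_k|\rangle_\ell(z_0)$. By Hölder's inequality, its integral over the points that are not good is at most
$$CN\Lambda^{-1/s'}+o(1)=C/N+o(1).$$
Integrating (6.1) in $z_0$ and using Fubini's theorem, we get
$$\limsup_k\,(1-\theta)^{d+2}\int_{Q''}\Psi_N\big(\langle Du_k\rangle_{\theta\ell},\langle\sigma_k\rangle_{\theta\ell}\big)\le\mathcal E+\frac CN .$$

Since $\theta\le1/N$, a diagonal choice gives $k_N\to\infty$ and $r_N\to0$ such that $\bar u_N=\langle u_{k_N}\rangle_{r_N}$ and $\bar\sigma_N=\langle\sigma_{k_N}\rangle_{r_N}$ satisfy
$$\limsup_N\int_{Q''}\Psi_N(D\bar u_N,\bar\sigma_N)\le\mathcal E .$$
By linearity, $(\bar u_N,\bar\sigma_N)$ is a Stokes sequence on $Q''$, with the same limits $u$ and $\sigma$.

Let $(\nu_z)$ be a Young measure generated by a subsequence of $(D\bar u_N,\bar\sigma_N)$. The functions $\Psi_N$ increase with $N$, so $\int_{Q''}\int\Psi_L\,d\nu_z\,dz\le\mathcal E$ for every fixed $L$. Letting $L\to\infty$ shows that $\nu_z$ is concentrated on the graph of $\hat S$ for a.e. $z$, and that
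$$\int_{Q''}\int(\Sigma:E+c_0)\,d\nu_z\,dz\le\mathcal E .$$
By Proposition 4.1, $\nu_z$ is a Dirac mass. Thus $\sigma=\hat S(Du)$ on $Q''$, and $\int_{Q''}(\sigma:Du+c_0)\le\mathcal E$.

Now let $Q''$ exhaust $Q$, and cover $U$ up to a null set by disjoint cylinders. Since the integrands are nonnegative, the assertion follows for this $\omega$.

Finally, if the assertion holds for $\omega$, it holds for every $\tau_y\omega$. To see this, apply it to $u_k(t,x-\varepsilon_ky)$ on sets $U'\Subset U$; the translation does not change the limits. In the periodic case the action is transitive, so every $\omega$ is covered. ∎

### 6.4 Proof of Theorem A

By (1.5), the stresses $\sigma_k=S(\tau_{x/\varepsilon_k}\omega,Du_k)$ are bounded in $L^{\beta'}$. As in the proof of Theorem B, a subsequence of $u_k$ converges weakly in $L^\alpha W_0^{1,\alpha}$, in $C_w([0,T];L^2_\sigma)$, and strongly in $L^{2s}$. Thus, along a subsequence, $(u_k,\sigma_k)$ is a Stokes sequence with exponent $s$ and $G_k=-u_k\otimes u_k-F$.

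The $u_k$ are H-solutions, so Proposition 6.3 applies. It gives $\sigma=\hat S(Du)$ and $\hat S(Du):Du\in L^1$. Hence $u$ is a weak solution of the homogenized problem.

Apply the inequality in Proposition 6.3 on $U=(t_1,t_2)\times\mathcal O$. It allows us to pass to the limit in (1.2) for $t_1=0$, and for almost every $t_1$, since along a subsequence $u_k(t_1)\to u(t_1)$ in $L^2$.

In the steady case, $u_k\to u$ in $L^{2s}$ by compact embedding. We apply Proposition 6.3 to the time-independent fields on $(0,1)\times\mathcal O$. The pressures satisfy
$$\nabla\pi_k=\operatorname{div}(\sigma_k-u_k\otimes u_k-F),$$
and the field in brackets is bounded in $L^r$ for the stated $r$. By the Nečas inequality, the mean-zero $\pi_k$ are bounded in $L^r$. The limit equation identifies their weak limit. ∎
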